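\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\I}{\mathsf I}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The Gaussian Interference Channel with a Shared Out-of-Band Relay of Arbitrary Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-user Gaussian interference channel is assisted by a relay that hears both sources and sends one common message of rate $R_0$ to the destinations over a noiseless link. Its capacity region was known to within a constant gap when interference is weak and $R_0$ is below a threshold, or when the links to the relay are weak. This paper removes these restrictions. An explicit polygon is shown to be an outer bound, up to an absolute constant, for all gains and all $R_0$. A memoryless relay that forwards three blocks of digits of its observation achieves the polygon to within $O(\log(2/\delta))$ bits for all but a fraction $\delta$ of the values of one relay gain. For symmetric channels and under strong interference, the gap is constant with no exceptions. The exceptions are governed by one cross-ratio of the gains, and the polygon is asymptotically tight whenever this ratio is a fixed irrational number. They cannot be avoided: in an explicit family of channels, the sum capacity loses a fraction of order $1/\log(2H)$ at every nondegenerate rational cross-ratio of height $H$. Hence no approximation that depends only on the orders of magnitude of gains and determinants has a constant gap for all channels.
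\end{abstract}

\section{Introduction}
A bit broadcast by a relay can be worth one bit to each of two destinations, because each combines it with different side information. The same bit can be worthless to one of them if it is mixed with data that this destination cannot decode. A shared relay must therefore decide which parts of its observation to reveal.

We study this question for the real Gaussian channel
\begin{align*}
Y_1&=h_{11}X_1+h_{21}X_2+Z_1,\\
Y_2&=h_{12}X_1+h_{22}X_2+Z_2,\\
Y_r&=g_1X_1+g_2X_2+Z_r.
\end{align*}
The noises are independent standard Gaussians, and codewords have average power at most one. In each channel use the relay sends both destinations the same symbol, chosen from an alphabet of size at most $2^{R_0}$ as a function of its past observations. Destination $i$ must decode the message of source $i$. Let $\C$ be the capacity region. For two rate regions, write $\mathcal A\subseteq_\Delta\mathcal B$ if $((R_1-\Delta)^+,(R_2-\Delta)^+)\in\mathcal B$ whenever $(R_1,R_2)\in\mathcal A$.

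Razaghi, Hong, Zhou, Yu and Caire \cite{rhzyc} determined $\C$ to within $1.95$ bits under three conditions: interference is weak, the links to the relay are weaker than the (equal) direct links, and $R_0$ is below a channel-dependent threshold. They left larger $R_0$ open. Their generalized hash-and-forward (GHF) relay quantizes above the level of the private signals and hashes the result.

A noiseless example shows what lies beyond that strategy. Suppose there are no cross links, source 1 delivers an $s$-digit binary number $a$ directly, and source 2 has no direct link. Suppose the relay observes $2^sa+b$, where $b$ is an $s$-digit number from source 2. Reducing the observation modulo $2^s$ delivers $b$ with $s$ relay bits. A random hash of the observation would mix $b$ with $a$, which destination 2 cannot cancel. Thus the relay may need to forward low digits and discard high ones.

This brings in arithmetic. Suppose now that destination 1 observes $a+b$, the relay observes $a+\rho b$, and $a$ is kept on a grid so that the relay can remove it. Given the relay message, destination 1 must separate $a$ from $b$, knowing that $a$ and $\rho b$ lie on translates of the same grid. This works well when $\rho$ is far from simple fractions, and badly when $\rho=-1$.

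We show that these two effects account for the approximate capacity. Theorem~\ref{thm:main} gives a polygon $\R$ with $\C\subseteq_{O(1)}\R$ for every channel and every $R_0$. The reverse inclusion holds with a constant gap outside a small set of gains, and for all gains in several regimes that include those previously solved. Theorem~\ref{thm:rat} shows that the loss at rational $\rho$ is a property of the channel and not of the scheme. We do not compute the absolute constants, so in the range of \cite{rhzyc} the value $1.95$ is not improved.

\subsection{Related Work}
The model was introduced in \cite{ry}. Zhou and Yu \cite{zy} showed that GHF has a constant gap for every $R_0$ when $|g_1/h_{12}|$ and $|g_2/h_{21}|$ are bounded. They left the remaining regime open and suggested that lattices might help. Constant gaps are also known for different models: an in-band relay that hears only one source \cite{bpy}, a symmetric relay that both receives and transmits out of band \cite{ty}, and conferencing receivers \cite{wt}.

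Our region has the Han--Kobayashi form of \cite{cmge}, and our converse refines the genie arguments of \cite{ec,etw}. The view of signals as stacks of digits comes from \cite{adt}, and modulo operations at relays are familiar from compute-and-forward \cite{ng}. Constant gaps outside a small set of gains were obtained for the X channel in \cite{nm} and for the symmetric $K$-user interference channel in \cite{oen}. For three or more users, Etkin and Ordentlich \cite{eo} used sumset inequalities to prove that the degrees of freedom are discontinuous at rational gains; see also \cite{mgk}. Here the phenomenon occurs with two users, and we derive it from the sum-difference inequalities of \cite{kt,tao}. A cross-ratio and entropic sumset inequalities also appear in recent work on distributed linear computation \cite{sun}. Averaging collision probabilities over a slope is in the spirit of Kaufman's projection argument \cite{kaufman}.

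\subsection{Organization}
Section~\ref{sec:relay} describes the relay strategy, and Section~\ref{sec:inner} gives its rate region. Section~\ref{sec:cap} characterizes the capacity region. Section~\ref{sec:rat} compares rational and irrational gains, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Layered Modulo Relaying}\label{sec:relay}
Logarithms are to base two, $\{i,j\}=\{1,2\}$, and $\|x\|$ is the distance from $x$ to the nearest integer. Constants in $O(\cdot)$ are absolute unless stated otherwise, and $x\lesssim y$ means $x\le y+O(1)$. In all definitions, a gain of modulus less than one is replaced by $1$. This changes each noiseless output by a signal of bounded power, which the proofs treat as part of the noise. Put
\[
n_{ii}=\log|h_{ii}|,\quad n_{ij}=\log|h_{ij}|,\quad m_i=\log|g_i|,\quad p_i=m_i-n_{ij},
\]
and $T_i=g_iX_i$, $U=T_1+T_2$. The part of $X_i$ that is below the noise at destination $j$ reaches the relay with amplitude up to $2^{p_i}$. Label the users so that $p_1\ge p_2$.

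The relay will spend $r_i$ bits on digits below level $p_i$. Call $r=(r_1,r_2)$ \emph{admissible} if
\[
0\le r_2\le p_2^+,\qquad 0\le r_1-r_2\le p_1^+-p_2^+,\qquad r_1\le R_0 .
\]
The three layers have bottoms and widths
\[
(\ell_0,\ell_1,\ell_2)=(0,p_2^+,p_1^+),\qquad (w_0,w_1,w_2)=(r_2,\,r_1-r_2,\,R_0-r_1),
\]
so $\ell_k+w_k\le\ell_{k+1}$. Let $\Phi_k(x)=\min\{w_k,(x-\ell_k)^+\}$. The \emph{profile} $\Phi=\Phi_0+\Phi_1+\Phi_2$ counts the forwarded digits below level $x$. It is nondecreasing and $1$-Lipschitz, and $\Phi(p_i)=r_i$. Checking the intervals cut out by the $\ell_k$ gives
\begin{equation}\label{eq:phi}
\Phi(x)=\min\bigl\{R_0,\ x^+,\ r_1+(x-p_1)^+,\ r_2+(x-p_2)^+\bigr\}.
\end{equation}
Let $K_k=\fl{2^{w_k}}$, $\theta_1=1$, and $\theta_0,\theta_2\in[1,2]$. Define $\mu=(\mu_0,\mu_1,\mu_2)$ by
\[
\mu_k(z)=\fl{\theta_k2^{-\ell_k}z}\bmod K_k .
\]
The relay sends $\mu(Y_r)$ with a delay of one symbol. This is allowed because $K_0K_1K_2\le2^{R_0}$. The top layer plays the role of the GHF message, while the other two reach into the private signals.

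\begin{lemma}\label{lem:mu}
The map $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] If $z,z_1,z_2$ are random variables with $\Ex(z-z_1-z_2)^2=O(1)$, then any one of $\mu(z),\mu(z_1),\mu(z_2)$ has entropy $O(1)$ given the other two.
\item[(b)] On an interval of length $2^x$, it takes $O(2^{\Phi(x)})$ values.
\item[(c)] A level set of $\mu$ meets an interval of length $2^x$ in measure $O(2^{x-\Phi(x)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $y=\theta_k2^{-\ell_k}\le2$. The integer $\fl{yz}-\fl{yz_1}-\fl{yz_2}$ has bounded second moment, hence bounded entropy. For (b), $\mu_k$ takes at most $\min\{K_k,2^{x-\ell_k+1}+2\}$ values.

For (c), divide the line into blocks of length $K_k2^{\ell_k}/\theta_k\ge2^{\ell_k+w_k-2}$. A level set of $\mu_k$ has one cell, of length at most $2^{\ell_k}$, in each block. Its intersection with the interval is therefore covered by $O(2^{(x-\ell_k-w_k)^+})$ intervals of length $2^{\min\{x,\ell_k\}}$. Their total length is $O(2^{x-\Phi_k(x)})$. Apply this for $k=2,1,0$ in turn, noting that replacing $x$ by $\min\{x,\ell_k\}$ does not change $\Phi_{k'}(x)$ for $k'<k$.
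\end{proof}

\section{An Achievable Rate Region}\label{sec:inner}
Define the channel parameters
\begin{equation}\label{eq:par}
\begin{gathered}
t_i=(n_{ii}-n_{ij})^+,\qquad q_i=p_i-t_i,\qquad \tau_i=\min\{t_i,n_{ji}\},\\
\rho_i=\frac{h_{ii}g_j}{h_{ji}g_i},\qquad \lambda_i=\min\{|\rho_i|,|1-\rho_i|\},\\
\gamma_i=\log\max\{|g_1|,|g_2|,|g_ih_{ji}-g_jh_{ii}|\}-\max\{n_{ii},n_{ji}\}.
\end{gathered}
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:qp}
q_i+\log|\rho_i|\le p_j,\quad\text{with equality if }t_i>0 .
\end{equation}
For admissible $r$, and with $\log0=-\infty$, let
\begin{subequations}\label{eq:abde}
\begin{align}
a_i&=t_i-r_i+\Phi(q_i),\\
b_i&=\max\{n_{ii},n_{ji}\}+\Phi(\gamma_i),\\
d_i&=n_{ii}+\Phi(m_i-n_{ii}),\\
e_i&=\min_{0\le t\le\tau_i}\bigl\{t_i+n_{ji}-t-r_i+\Phi(q_i+t)+\Phi(\max\{p_j,\,q_i+t+\log\lambda_i\})\bigr\}.
\end{align}
\end{subequations}
These are nonnegative because $\Phi$ is $1$-Lipschitz. Let $\R(r)$ consist of the nonnegative pairs satisfying, for $i=1,2$,
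\begin{equation}\label{eq:reg}
\begin{aligned}
R_i&\le d_i, & R_1+R_2&\le a_i+b_j,\\
R_1+R_2&\le e_1+e_2,\qquad & 2R_i+R_j&\le a_i+b_i+e_j .
\end{aligned}
\end{equation}
Let $\R$ be the union of $\R(r)$ over admissible $r$. By \eqref{eq:phi}, each quantity in \eqref{eq:abde} is a minimum of at most $16$ affine functions of $r$. (For $e_i$, expand both copies of $\Phi$ before minimizing over $t$.) So $\R$ is a projection of a polytope with $O(1)$ facets, and is a convex polygon with $O(1)$ vertices. Note also that if two regions of the form \eqref{eq:reg} have nonnegative right-hand sides differing by at most $\Delta$, each is $\subseteq_\Delta$ the other.

The arithmetic of the channel enters through
\[
\sigma=\max\{\lambda_1,1/\lambda_1\},\qquad
\omega=\bigl(\min\{p_1,m_2\}-p_2^+-\log\sigma\bigr)^+,\qquad
\kappa=\max_{1\le k\le2^\omega}\log\frac1{k\|k\sigma\|},
\]
where $k$ runs over integers. If $\lambda_1=0$, set $\sigma=\infty$ and $\omega=\kappa=0$. Always $\omega\le n_{21}$.

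\begin{theorem}\label{thm:inner}
For every channel and every admissible $r$, we have $\R(r)\subseteq_\Delta\C$ with $\Delta\lesssim\min\{r_1-r_2,\ \omega/2,\ \kappa\}$.
\end{theorem}
\begin{proof}
Once $\mu$ is fixed, the network is a memoryless interference channel. We apply Han--Kobayashi coding, including $\mu(T_i)$ in the common part of user $i$. Destination $j$ can then cancel user $i$ from the relay message, by Lemma~\ref{lem:mu}(a). The resulting entropies are estimated in Appendix~\ref{app:inner}.
\end{proof}

\section{Approximate Capacity Region for All Relay Rates}\label{sec:cap}
\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all gains and all $R_0\ge0$,
\[
\C\subseteq_c\R .
\]
Moreover, the least $\Delta$ with $\R\subseteq_\Delta\C$ satisfies the following bounds.
\begin{enumerate}
\item[(i)] For every channel, $\Delta\le c+\min\{R_0,\omega/2,\kappa\}$.
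\item[(ii)] Fix $R_0$ and all gains except one of $g_1,g_2$. Let that gain be $\alpha G$, with $G$ fixed and $\alpha\in[1,2]$. For $0<\delta\le1$, we have $\Delta\le c\log(2/\delta)$ outside a set of $\alpha$ of measure at most $\delta$.
\item[(iii)] Let $Q\ge2$ be an integer, and suppose $\sigma<\infty$ is not a ratio of two positive integers smaller than $Q$. Then $\Delta\le c\,\omega/\log Q+C(\sigma,Q)$, where $C(\sigma,Q)$ depends on nothing else.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (ii) is uniform in the gains and in $R_0$, although the exceptional set depends on them. By (i), the gap is bounded when $\sigma$ is a fixed badly approximable number, such as a quadratic irrational. By (iii), it is $o(\omega)$ for \emph{every} fixed irrational $\sigma$, so $\R$ then gives the generalized degrees of freedom.
\end{remark}

\begin{proof}
The outer bound is proved in Appendix~\ref{app:outer}. Part (i) follows from Theorem~\ref{thm:inner}, since $r_1-r_2\le R_0$. Part (iii) uses a modified middle layer and is proved in Appendix~\ref{app:irr}.

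For (ii), suppose first that $|G|<1$, or that $|p_1-p_2|\le1$ for some $\alpha$. Then $\omega\le2$ for all $\alpha$, and (i) applies. Otherwise the labeling of the users does not depend on $\alpha$, and each $\rho_i$ is a constant multiple of $\alpha$ or $1/\alpha$. It suffices to treat small $\delta$ and to bound the exceptional measure by $O(\delta)$. Put $\eta=\log(2/\delta)$.

Discard the $\alpha$ for which $|1-\rho_i|<\delta$ for some $i$. These have measure $O(\delta)$. On the remaining set $\Omega$, the ratio $|1-\rho_i|/\max\{1,|\rho_i|\}$ lies in $[\delta/2,2]$. Hence all parameters in \eqref{eq:abde}, including $\log\lambda_i$, vary by $O(\eta)$ on $\Omega$. An admissible pair with profile $\Phi$ at one point of $\Omega$ gives the admissible pair $(\Phi(p_1),\Phi(p_2))$ at any other point, and the bounds \eqref{eq:abde} change by $O(\eta)$.

Fix $\alpha_0\in\Omega$. For each vertex of $\R$ at $\alpha_0$, choose an $r$ such that $\R(r)$ contains it, and transport these $O(1)$ pairs to every $\alpha\in\Omega$. By time sharing, $\Delta$ is at most $O(\eta)$ plus the largest loss in achieving these regions $\R(r)$.

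Appendix~\ref{app:inner} bounds each such loss by $O(1)+\log(1+\nu)$. Here $\nu$, defined in \eqref{eq:nu}, is the largest of at most three ratios $N_\sigma(L,\epsilon)/(1+L\epsilon)$, where
\begin{equation}\label{eq:N}
N_\sigma(L,\epsilon)=\#\{1\le k\le L:\ \|k\sigma\|\le\epsilon\}.
\end{equation}
On $\Omega$, each of these pairs $(L,\epsilon)$ stays within a factor $A=2^{O(\eta)}$ of its value $(L_0,\epsilon_0)$ at $\alpha_0$.

Now $\sigma$ equals $|\rho_1|^{\pm1}$ if $\rho_1\le1/2$, and $|1-\rho_1|^{\pm1}$ otherwise. So $[1,2]$ splits into $O(1)$ intervals on which $\sigma$ is monotone and $|d\ln\sigma/d\alpha|\ge1/2$. For each $k$, the condition $\|k\sigma\|\le\epsilon$ occupies measure at most $2\epsilon$ in any unit interval of $\sigma$. Since $\sigma\ge1$ and $\log\sigma$ varies by $O(\eta)$, integrating $d\sigma/\sigma$ shows that the condition holds on a subset of $\Omega$ of measure $O(\eta\epsilon)$. Therefore
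\[
\int_\Omega N_\sigma(AL_0,A\epsilon_0)\,d\alpha=O(\eta A^2L_0\epsilon_0),
\]
and $\int_\Omega\nu\,d\alpha\le2^{O(\eta)}$. By Markov's inequality, $\log(1+\nu)=O(\eta)$ outside a set of measure $\delta$. A union bound over the vertices finishes the proof.
\end{proof}

\subsection{Regimes Without Exceptions}
\begin{corollary}\label{cor}
The gap $\Delta$ is at most an absolute constant in each of the following cases.
\begin{enumerate}
\item[(a)] Interference is strong: $|h_{12}|\ge|h_{11}|$ and $|h_{21}|\ge|h_{22}|$.
\item[(b)] $p_1=p_2$, as in every symmetric channel.
\item[(c)] $|g_1|\le|h_{12}|$ and $|g_2|\le|h_{21}|$.
\item[(d)] $\min\{|g_1|,|g_2|\}\le1$, or $\rho_1=1$.
\item[(e)] For $i=1,2$, we have $m_i\le n_{ii}$ and $R_0\le\min\{\gamma_i,\ q_i+\tau_i+\log\lambda_i\}-p_1^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), $q_1=p_1$, so \eqref{eq:qp} gives $\log\sigma\ge p_1-p_2$ and $\omega=0$. In (b)--(d), $\omega=0$ by inspection. In (e), every admissible $r$ has
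\[
a_i\le t_i,\quad b_i\le\max\{n_{ii},n_{ji}\}+R_0,\quad d_i=n_{ii},\quad e_i\le\max\{t_i,n_{ji}\}+R_0,
\]
the last by taking $t=\tau_i$. For $r=(0,0)$ we have $\Phi(x)=\min\{R_0,(x-p_1^+)^+\}$, and equality holds throughout. Thus $\R=\R(0,0)$, and Theorem~\ref{thm:inner} applies with $r_1=r_2$.
\end{proof}

\begin{remark}
Cases (a)--(d) allow every $R_0$. The regime of \cite{zy} is that of bounded $p_1^+$, where $\omega$ is bounded. The rate conditions of \cite[Theorem~3]{rhzyc}, read with the factor $1/2$ that its proof uses, imply $R_0\le q_i+\tau_i+\log|1-\rho_i|-p_1^+\le\gamma_i-p_1^+$ when (d) does not apply. If $R_0>1$, this forces $|1-\rho_i|>2$, and hence $\lambda_i\ge|1-\rho_i|/2$. So (e) holds for $R_0-1$, and Theorem~\ref{thm:inner} also recovers that result up to the value of the constant.
\end{remark}

\section{Comparison of Rational and Irrational Gains}\label{sec:rat}
Could another region, or a better scheme, remove the exceptions in Theorem~\ref{thm:main}? Fix a real $\rho\ne0,1$ and consider the weak-interference channels
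\begin{equation}\label{eq:fam}
h_{11}=h_{22}=g_1=4^s,\qquad h_{12}=h_{21}=2^s,\qquad g_2=\rho\,2^s,\qquad R_0=s/2,
\end{equation}
as $s\to\infty$. Here $\rho_1=\rho$. Let $C_\rho(s)$ be the sum capacity. The height of a fraction in lowest terms is $\hgt(a/b)=\max\{|a|,|b|\}$.

\begin{theorem}\label{thm:rat}
If $\rho$ is irrational, then $C_\rho(s)=(3+o(1))s$. If $\rho$ is rational, then
\[
3-\frac{c_2}{\log(2\hgt(\rho))}\le\liminf_{s\to\infty}\frac{C_\rho(s)}s\le\limsup_{s\to\infty}\frac{C_\rho(s)}s\le3-\frac{c_1}{\log(2\hgt(\rho))}
\]
for absolute constants $c_1,c_2>0$. In addition,
\[
C_{-\sqrt2}(s)=3s+O(1),\qquad C_{-1}(s)\le\tfrac{65}{22}\,s+O(1).
\]
\end{theorem}

For $\rho=-\sqrt2$ and $\rho=-1$, all gains and all $2\times2$ minors of the gain matrix agree to within a factor of two. Yet the sum capacities differ by at least $s/22-O(1)$. Consider any proposed region that moves by $O(1)$ when gains and minors change by bounded factors, as the usual log-determinant bounds do. No such region can be within a constant gap of $\C$ for all channels.

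\begin{proof}
In this proof, $O(1)$ may depend on $\rho$. Up to $O(1)$,
\[
p_1=t_i=\tau_i=\gamma_1=s,\quad p_2=q_1=\log\lambda_1=0,\quad q_2=-s,\quad \gamma_2=\log\lambda_2=2s .
\]
Take $r=(s/2,0)$, so that $\Phi(x)=\min\{x^+,s/2\}+O(1)$. Up to $O(1)$, \eqref{eq:abde} gives
\[
a_1=s/2,\quad a_2=s,\quad b_i=5s/2,\quad d_i=2s,\quad e_i=3s/2 .
\]
The pair $(3s/2,3s/2)$ satisfies \eqref{eq:reg} with these values. Also $e_1+e_2\le2(s+R_0)=3s$ for every $r$. So the largest sum rate in $\R$ is $3s+O(1)$.

Since $\omega\le s$, Theorem~\ref{thm:main}(iii) settles irrational $\rho$, and part (i) settles $\rho=-\sqrt2$. For rational $\rho$ we have $\hgt(\sigma)\ge\hgt(\rho)/2$, and (iii) with $Q=\hgt(\sigma)$ gives the lower bound. If $\hgt(\sigma)=1$, then $\hgt(\rho)\le2$ and the lower bound is trivial for large $c_2$.

For the upper bound, let $\SD_\rho$ be the least constant such that
\begin{equation}\label{eq:sd}
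H(A+B)\le\SD_\rho\cdot\max\{H(A),H(B),H(A+\rho B)\}
\end{equation}
for all rational random variables $A,B$, possibly dependent, that take finitely many values. Tao \cite[Theorem~1.2(i)]{tao} proves that $\SD_\rho\le2-c'/\log(2\hgt(\rho))$ for an absolute $c'>0$; in his notation the constant is $\SD(\{0,1,\infty\};1/\rho)$. Katz and Tao \cite{kt} prove that $\SD_{-1}\le11/6$ (see \cite[Section~1.1]{tao} for this entropy form). Appendix~\ref{app:rat} shows that
\begin{equation}\label{eq:ratub}
C_\rho(s)\le\Bigl(\frac72-\frac1{\SD_\rho}\Bigr)s+O(1),
\end{equation}
which gives both remaining claims.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
The approximate capacity region of the interference channel with a shared digital relay is described, for every relay rate, by two numbers: how many relay bits concern digits below each of the two private levels. A scalar relay achieves this region outside a small set of gains, and some exceptional set is necessary.

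Two questions remain. The first is the size of the constant. The second is the exact pre-log factor at rational cross-ratios, for which we found only the order of the loss in the family \eqref{eq:fam}. Our upper bound there involves sum-difference exponents, whose values are unknown even for $\rho=-1$; see \cite{far} for a recent improvement of $11/6$.

\appendices
\section{Two Counting Lemmas}\label{app:count}
Let $\D_k=\{z:\dist(\theta_k2^{-\ell_k}z,K_k\Z)\le3\}$. If $\mu_k(z'+z)=\mu_k(z')$ for some $z'$, then every point within $2^{\ell_k}$ of $z$ lies in $\D_k$.

\begin{lemma}\label{lem:dil}
If $\theta_k$ is uniform on $[1,2]$ and $|z|>3\cdot2^{\ell_k}$, then $\Pr(z\in\D_k)\le18/K_k$.
\end{lemma}
\begin{proof}
Put $L=2^{-\ell_k}|z|>3$. Multiples of $K_k$ within distance $3$ of $[L,2L]$ lie in $(0,3L)$, so there are at most $3L/K_k$ of them. Each contributes probability at most $6/L$.
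\end{proof}

\begin{lemma}\label{lem:pair}
Let $K\ge1$ be an integer, $\sigma\ge1$ and $Y>0$. Put $L=2Y/K$, $\epsilon=6\sigma/K$, and
\[
\chi(y)=\max\{1/K,\min\{1,1/y\}\},\qquad F=\sup_{0<y\le Y}y\,\chi(y)\chi(\sigma y).
\]
With $N_\sigma$ as in \eqref{eq:N},
\[
\Leb\{|y|\le Y:\ \dist(y,K\Z)\le3,\ \dist(\sigma y,K\Z)\le3\}=O\Bigl(1+\frac{N_\sigma(L,\epsilon)}{1+L\epsilon}\Bigr)F .
\]
\end{lemma}
\begin{proof}
In an interval of length $l\le6$, the condition on $\sigma y$ holds on measure $O(\min\{l,l/K+1/\sigma\})=O(l\chi(\sigma l))$. So the part with $|y|\le3$ contributes $O(F)$.

The rest is empty unless $Y>3$, in which case $F\ge\max\{\chi(\sigma),Y/K^2\}$. Any remaining $y$ is within $3$ of some $kK$ with $1\le|k|\le L$, and necessarily $\|k\sigma\|\le(3\sigma+3)/K\le\epsilon$. Each such $k$ contributes $O(\chi(\sigma))$, for a total of $O(N_\sigma(L,\epsilon)\chi(\sigma))$.

If $\sigma>K$, this total is $O(L/K)=O(F)$. If $\sigma\le K$, then $\chi(\sigma)=1/\sigma$ and $Y/K^2=L\epsilon/(12\sigma)$. Hence $(1+L\epsilon)\chi(\sigma)=O(F)$, and the claim follows.
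\end{proof}

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}
Let $X_1,X_2$ be independent and uniform on $[0,1]$, and put
\[
M=\mu(Y_r),\quad S_i=\fl{h_{ij}X_i},\quad V_i=\fl{h_{ii}X_i+h_{ji}X_j},\quad W_i=(S_i,\mu(T_i)).
\]
Apply the Han--Kobayashi theorem in the form of \cite{cmge} to the channel with outputs $(Y_i,M)$. It states that \eqref{eq:reg} is achievable with $a_i,b_i,d_i,e_i$ replaced, respectively, by
\[
I(X_i;Y_iM|W_1W_2),\quad I(X_iW_j;Y_iM),\quad I(X_i;Y_iM|W_j),\quad I(X_iW_j;Y_iM|W_i).
\]
By Lemma~\ref{lem:mu}(a), $H(\fl{Y_i},M|X_i,W_j)=O(1)$. So each term is at least the corresponding conditional entropy of $(\fl{Y_i},M)$, less $O(1)$. Condition further on $X_j$ in the first and third terms, and use Lemma~\ref{lem:mu}(a) again. Up to $O(1)$, the four terms are then at least
\begin{equation}\label{eq:four}
\begin{aligned}
&H(\fl{h_{ii}X_i},W_i)-H(W_i), && H(V_i,\mu(U)),\\
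&H(\fl{h_{ii}X_i},\mu(T_i)), && H(V_i,W_i,\mu(T_j),\mu(U))-H(W_i).
\end{aligned}
\end{equation}
Given $S_i$, the signal $T_i$ lies in an interval of length $2^{p_i}$. Lemma~\ref{lem:mu}(b) therefore gives $H(W_i)\lesssim n_{ij}+r_i$.

The entropy of a discrete variable is at least $-\log$ of the probability that two independent copies agree. Let $X'$ be an independent copy of $X=(X_1,X_2)$, and condition on $X'$. Then $\xi=X-X'$ has density at most one on $[-1,1]^2$. Put $u=g_i\xi_i$ and $v=g_j\xi_j$. Agreement of $\mu(T_i)$, $\mu(T_j)$ or $\mu(U)$ confines $u$, $v$ or $u+v$, respectively, to a translate of a level set of $\mu$.

\subsection{The Terms $a_i$, $d_i$ and $b_i$}
Agreement of $(\fl{h_{ii}X_i},W_i)$ forces $|u|\le2^{q_i}$. By Lemma~\ref{lem:mu}(c), it has probability $O(2^{q_i-\Phi(q_i)-m_i})$. So the first term in \eqref{eq:four} is $\gtrsim m_i-q_i+\Phi(q_i)-n_{ij}-r_i=a_i$. The same calculation with $m_i-n_{ii}$ in place of $q_i$ shows that the third term is $\gtrsim d_i$.

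For the second term, suppose $|h_{ii}|\ge|h_{ji}|$; otherwise exchange the roles of the inputs. We have
\begin{equation}\label{eq:U}
U=\frac{g_i}{h_{ii}}(h_{ii}X_i+h_{ji}X_j)-\frac{g_ih_{ji}-g_jh_{ii}}{h_{ii}}X_j .
\end{equation}
Since $|g_j|\le|g_i|+|g_ih_{ji}-g_jh_{ii}|$, the larger coefficient has modulus in $[2^{\gamma_i-1},2^{\gamma_i}]$. Agreement of $V_i$ puts $(h_{ii}\xi_i+h_{ji}\xi_j,\xi_j)$ in $[-1,1]^2$, where this pair has density at most $2^{-n_{ii}}$. Apply Lemma~\ref{lem:mu}(c) in the coordinate with the larger coefficient. The agreement probability is $O(2^{-n_{ii}-\Phi(\gamma_i)})$, so the term is $\gtrsim b_i$.

\subsection{The Term $e_i$}
Let $J^-=\{0,1\}$ and $J^+=\{1,2\}$ if $i=1$. Let $J^-=\{0\}$ and $J^+=\{2\}$ if $i=2$. Put $\Phi^\pm=\sum_{k\in J^\pm}\Phi_k$. Then $\ell_k\ge p_j$ for $k\in J^+$, and
\begin{equation}\label{eq:pm}
\Phi^-(x)=\Phi(x)\ \ (x\le p_i),\qquad r_j+\Phi^+(x)=\Phi(\max\{p_j,x\}).
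\end{equation}
Agreement of $(V_i,W_i,\mu(T_j),\mu(U))$ implies $|h_{ij}\xi_i|\le1$ and $|h_{ii}\xi_i+h_{ji}\xi_j|\le1$. Hence $|u|\le2^{p_i}$, and if $t_i>0$ also $|u|\le2^{q_i}(1+2^{n_{ji}})$. In all cases,
\[
|u|\le2^{\bar x},\quad \bar x=q_i+\tau_i+1,\qquad\text{and}\qquad |v+\rho_iu|\le2^{p_j}.
\]
Let $z=v$ if $\lambda_i=|\rho_i|$, and $z=u+v$ otherwise. Then $(u,z)$ has density at most $2^{-m_1-m_2}$, and $|z\pm\lambda_iu|\le2^{p_j}$ for a fixed sign. For each $u$, Lemma~\ref{lem:mu}(c) confines $z$ to measure $O(2^{p_j-r_j})$. The agreement probability is thus
\begin{equation}\label{eq:coll}
O(2^{p_j-r_j-m_1-m_2})\,\mathcal I,
\end{equation}
where $\mathcal I$ is the measure of the set of $u$ for which agreement is possible. Such $u$ satisfy $u\in\D_k$ for $k\in J^-$ and $\lambda_iu\in\D_k$ for $k\in J^+$.

Choose $\theta_0,\theta_2$ independently and uniformly in $[1,2]$. We claim that
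\begin{equation}\label{eq:claim}
\Ex\,\mathcal I=O(1+\nu)\max_{x\le\bar x}2^{\Psi(x)},\qquad \Psi(x)=x-\Phi^-(x)-\Phi^+(x+\log\lambda_i),
\end{equation}
where $\nu=0$ if $i=2$ or $\lambda_i=0$, and $\nu$ is otherwise given by \eqref{eq:nu} below. If $\lambda_i=0$, this follows from Lemma~\ref{lem:mu}(c), so assume $\lambda_i>0$.

Let $\pi_k(y)=1$ for $|y|\le3\cdot2^{\ell_k}$ and $\pi_k(y)=1/K_k$ otherwise. Then $\pi_k(2^x)=O(2^{-\Phi_k(x)})$. By Lemma~\ref{lem:dil}, the conditions for layers $0$ and $2$ hold with probability $O(\pi_0(u)\pi_2(\lambda_iu))$. On $|u|\le2^{\bar x}$, this is a step function of $\log|u|$, whose steps end at the points of
\[
\mathcal T=\bigl\{\bar x,\ \min\{\bar x,\ell_0+\log3\},\ \min\{\bar x,\ell_2+\log(3/\lambda_i)\}\bigr\}.
\]
Consequently
\begin{equation}\label{eq:sumT}
\Ex\,\mathcal I=O(1)\sum_{x\in\mathcal T}2^{-\Phi_0(x)-\Phi_2(x+\log\lambda_i)}\mathcal J(x).
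\end{equation}
For $i=2$ we can take $\mathcal J(x)=2^{x+1}$, which proves \eqref{eq:claim}. For $i=1$ we take
\[
\mathcal J(x)=\Leb\{|u|\le2^x:\ u\in\D_1,\ \lambda_1u\in\D_1\}.
\]
Substitute $y=2^{-\ell_1}\min\{1,\lambda_1\}u$, so that $2^{-\ell_1}(u,\lambda_1u)$ is $(y,\sigma y)$ in some order. Set
\begin{equation}\label{eq:nu}
Y_x=2^{x-\ell_1}\min\{1,\lambda_1\},\quad L_x=\frac{2Y_x}{K_1},\quad\epsilon=\frac{6\sigma}{K_1},\qquad
\nu=\max_{x\in\mathcal T}\frac{N_\sigma(L_x,\epsilon)}{1+L_x\epsilon}.
\end{equation}
With $K=K_1$, the value $\chi(2^{x-\ell_1})$ is within a factor of two of $2^{-\Phi_1(x)}$. So Lemma~\ref{lem:pair} gives
\[
\mathcal J(x)=O(1+\nu)\max_{x'\le x}2^{x'-\Phi_1(x')-\Phi_1(x'+\log\lambda_1)}.
\]
Insert this in \eqref{eq:sumT}. Since $\Phi_0$ and $\Phi_2$ are nondecreasing, \eqref{eq:claim} follows.

By Markov's inequality, some $(\theta_0,\theta_2)$ makes both agreement probabilities, averaged over $X'$, at most three times their means. Fix this choice.

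For $x\le q_i$, \eqref{eq:qp} gives $\Phi^+(x+\log\lambda_i)=0$, so $\Psi$ is nondecreasing there. Also $\Psi(x)-x$ is nonincreasing everywhere. Hence the maximum in \eqref{eq:claim} may be restricted to $x=q_i+t$ with $0\le t\le\tau_i$, at the cost of a factor of two. By \eqref{eq:coll}, the last term in \eqref{eq:four} is
\[
\gtrsim m_1+m_2-p_j+r_j-\max_{0\le t\le\tau_i}\Psi(q_i+t)-n_{ij}-r_i-\log(1+\nu)=e_i-\log(1+\nu),
\]
where the equality uses \eqref{eq:pm}. Thus $\R(r)\subseteq_\Delta\C$ with $\Delta\lesssim\log(1+\nu)$.

\subsection{Bounds on $\nu$}
For $i=1$ we have $\bar x\le p_1+1$, and $\bar x+\log\lambda_1\le m_2+1$ by \eqref{eq:qp}. Hence
\begin{equation}\label{eq:Y}
Y_x\le\sigma2^{\omega+1}.
\end{equation}
Since $N_\sigma(L,\epsilon)\le L$, each ratio in \eqref{eq:nu} is at most $\min\{L_x,1/\epsilon\}$. This is at most $K_1\le2^{r_1-r_2}$. It is also at most $\sqrt{L_x/\epsilon}=\sqrt{Y_x/(3\sigma)}\le2^{\omega/2}$.

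Finally, if $\epsilon\ge1$ then $\nu\le1$. If $\epsilon<1$, then $L_x<Y_x/(3\sigma)\le2^\omega$. Two integers counted by $N_\sigma(L_x,\epsilon)$ differ by some $k\le2^\omega$ with $\|k\sigma\|\le2\epsilon$, which forces $k\ge2^{-\kappa}/(2\epsilon)$. So $N_\sigma(L_x,\epsilon)\le1+2^{\kappa+1}L_x\epsilon$, and $\nu\le2^{\kappa+1}$. This proves Theorem~\ref{thm:inner}.

\section{Upper Bounds}\label{app:outer}
Fix a code of large length $n$ and small error probability. Now $X=(X_1,X_2)$ denotes the pair of codewords, and $M$ is the entire relay output. Define $S_i,V_i,U$ componentwise as before, and let $U_x=\fl{2^{-x}U}$. For lists $A,B$ consisting of $M$ and functions of $X$, put
\[
\I(A|B)=\tfrac1nI(X;A|B)=\tfrac1n\bigl[H(A|B)-H(A|B,X)\bigr].
\]
This quantity is nonnegative, obeys the chain rule, and does not increase under further conditioning. It equals $\frac1nH(A|B)$ when $A$ is a function of $X$.

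Say that $B$ \emph{locates} a vector $V$, a function of $X$, to level $x$ if $V$ can be estimated from $B$ with mean-square error $O(4^x)$ per component. The Gaussian maximum-entropy bound then gives $\I(\fl V|B)\lesssim x^+$. The same bound gives $I(X;Y_i|V_i,M)=O(n)$ and $\I(M|U_0)\le\frac1nI(X;Y_r|U_0)=O(1)$.

\subsection{The Profile of a Code}
Let $\hat r_i=\I(M|U_{p_i})$. Define $\Phi$ by \eqref{eq:phi} with $\hat r_i$ in place of $r_i$, and then set $r_i=\Phi(p_i)\le\hat r_i$. The function $\Phi$ is nondecreasing, $1$-Lipschitz, at most $R_0$, and zero on $x\le0$. So $r$ is admissible, and it defines the same function $\Phi$.

Suppose $B$ locates $U$ to level $x$. For each $y\in\{0,p_1,p_2\}$,
\[
\I(M|B)\le\I(U_y|B)+\I(M|U_y)\lesssim(x-y)^++\I(M|U_y).
\]
Also $\I(M|B)\le R_0$. Therefore
\begin{equation}\label{eq:prof}
\I(M|B)\lesssim\Phi(x).
\end{equation}

\subsection{Five Inequalities}
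Let $\Gamma_i=\I(V_i,M)$ and $\Lambda_i=\I(S_i,M|X_j)$. We prove
\begin{equation}\label{eq:five}
R_i\lesssim\Gamma_i-\Lambda_j,\quad R_i\lesssim d_i,\quad\Gamma_i\lesssim b_i,\quad R_i\lesssim\Lambda_i+a_i,\quad\Gamma_i\lesssim\Lambda_i+e_i .
\end{equation}
Fano's inequality gives
\[
R_i\lesssim\tfrac1nI(X_i;V_i,M)=\Gamma_i-\I(V_i,M|X_i).
\]
Given $X_i$, the vectors $V_i$ and $S_j$ determine each other up to one bit per component. This proves the first inequality. By independence of the inputs, we also have $R_i\lesssim\I(V_i,M|X_j)$. Since $(V_i,X_j)$ locates $U$ to level $m_i-n_{ii}$, \eqref{eq:prof} gives the second. By \eqref{eq:U}, $V_i$ locates $U$ to level $\gamma_i$, which gives the third.

For $0\le t\le\tau_i$, let $A_t=\fl{2^{-q_i-t}T_i}$ and $B_t=\fl{2^{-t}h_{ji}X_j}$. Given $X_j$, the vector $S_i$ determines $U_{p_i}$, and $U_{q_i+t}$ determines $A_t$, each up to $O(1)$ bits per component. Hence
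\begin{align*}
\I(A_t|S_i,M,X_j)&\lesssim\I(U_{q_i+t}|U_{p_i},M)\\
&=\I(U_{q_i+t}|U_{p_i})+\I(M|U_{q_i+t},U_{p_i})-\hat r_i\\
&\lesssim t_i-t+\Phi(q_i+t)-r_i .
\end{align*}
It follows that
\begin{equation}\label{eq:Xi}
\Xi_t:=\I(A_t,S_i,M|X_j)\lesssim\Lambda_i+t_i-t-r_i+\Phi(q_i+t).
\end{equation}
The pair $(A_0,X_j)$ locates $V_i$ to level $0$. So $R_i\lesssim\I(V_i,M|X_j)\lesssim\Xi_0$, which is the fourth inequality.

For the fifth, note that $\I(B_t)\lesssim n_{ji}-t$ and $\I(V_i|A_t,B_t)\lesssim t$. We bound $\Gamma_i$ in two ways. First,
\begin{align*}
\Gamma_i&\lesssim n_{ji}+\I(A_t,S_i,M|B_t)\\
&=n_{ji}+\Xi_t+\tfrac1nI(X_j;A_t,S_i,M|B_t)\\
&\le n_{ji}+\Xi_t+\I(M|B_t,X_i),
\end{align*}
where the last step adds $X_i$ to the outputs and uses independence. The pair $(B_t,X_i)$ locates $U$ to level $p_j+t$. By \eqref{eq:qp}, this level equals $\max\{p_j,q_i+t+\log|\rho_i|\}$; note that $t=0$ if $t_i=0$.

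Second, $\I(A_t,S_i)=\I(A_t,S_i|X_j)\le\Xi_t$, so
\[
\Gamma_i\lesssim n_{ji}+\Xi_t+\I(M|A_t,V_i).
\]
Since $U=(g_j/h_{ji})(h_{ii}X_i+h_{ji}X_j)+(1-\rho_i)T_i$, the pair $(A_t,V_i)$ locates $U$ to level $\max\{p_j,q_i+t+\log|1-\rho_i|\}$. Take the better of the two bounds, apply \eqref{eq:prof} and \eqref{eq:Xi}, and minimize over $t$. This gives $\Gamma_i\lesssim\Lambda_i+e_i$.

\subsection{Conclusion}
Adding the inequalities in \eqref{eq:five} cancels the $\Lambda$ terms:
\begin{align*}
R_i+R_j&\lesssim(\Lambda_i+a_i)+(\Gamma_j-\Lambda_i)\lesssim a_i+b_j,\\
R_1+R_2&\lesssim(\Gamma_1-\Lambda_2)+(\Gamma_2-\Lambda_1)\lesssim e_1+e_2,\\
2R_i+R_j&\lesssim(\Lambda_i+a_i)+(\Gamma_i-\Lambda_j)+(\Gamma_j-\Lambda_i)\lesssim a_i+b_i+e_j .
\end{align*}
Together with $R_i\lesssim d_i$, this proves $\C\subseteq_{O(1)}\R$.

\section{Proof of Theorem~\ref{thm:main}(iii)}\label{app:irr}
Here $C$ denotes constants depending only on $\sigma$ and $Q$. Fix an admissible $r$. If $2^{w_1}\le4Q^2$, Theorem~\ref{thm:inner} suffices. Otherwise, by Bertrand's postulate, we may take $K=K_1$ to be a prime in $(2^{w_1-1},2^{w_1}]$, so that $K>2Q^2$. Let $k_0=\lceil(\omega+2\log\sigma)/\log Q\rceil$. Replace the middle layer by $\mu_1(z)=f(\fl{2^{-\ell_1}z})$, where
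\[
f(a)=\Bigl(a+\sum_{k=0}^{k_0}\zeta_k\Bigl\lfloor\frac a{KQ^k}\Bigr\rfloor\Bigr)\bmod K
\]
and the $\zeta_k$ are independent and uniform modulo $K$.

The map $f$ takes each value once in every block $\{lK,\dots,lK+K-1\}$. So Lemma~\ref{lem:mu}(b) and (c) hold with the same proofs. Part (a) holds with $O(k_0+1)$ in place of $O(1)$, by treating each floor separately. The only other use of the middle layer in Appendix~\ref{app:inner} is the bound on $\mathcal J(x)$ for $i=1$.

After the same substitution as there, and with $Y=Y_x$, we must bound the measure of the $|y|\le Y$ such that $y$ is within $3$ of an integer $a$, $\pm\sigma y$ is within $3$ of an integer $b$, and
\begin{equation}\label{eq:ff}
f(a'+a)=f(a'),\qquad f(b'+b)=f(b').
\end{equation}
The sign is fixed, and the integers $a',b'$ are determined by $X'$. Thus $|b\mp\sigma a|\le6\sigma$. By \eqref{eq:Y} and the choice of $k_0$, we also have $|a|,|b|\le KQ^{k_0}$.

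Define integer vectors $D,D'$, indexed by $0\le k\le k_0$, by
\[
D_k=\Bigl\lfloor\frac{a'+a}{KQ^k}\Bigr\rfloor-\Bigl\lfloor\frac{a'}{KQ^k}\Bigr\rfloor,\qquad
D_k'=\Bigl\lfloor\frac{b'+b}{KQ^k}\Bigr\rfloor-\Bigl\lfloor\frac{b'}{KQ^k}\Bigr\rfloor .
\]
If they are linearly independent modulo $K$, then \eqref{eq:ff} has probability $K^{-2}$.

Suppose they are dependent and $D_0\ne0$. Apply to both vectors the unimodular map that replaces $D_k$ by $D_k-QD_{k+1}$ for $k<k_0$. The new entries are differences of base-$Q$ digits, except for the last, which has modulus at most one. All entries therefore have modulus less than $Q$. The $2\times2$ minors are divisible by $K$ and have modulus less than $2Q^2<K$, so they vanish. Hence $D_0'/D_0$ is a ratio of two integers of modulus less than $Q$.

On the other hand, $|D_0'/D_0|=\sigma+O(\sigma/|D_0|)$. By hypothesis $\sigma$ is at a positive distance from this finite set of ratios, so $|D_0|\le C$. Thus dependence is possible only when $|a|\le CK$.

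In that range, at most $C$ values of $a$ satisfy the first equation in \eqref{eq:ff}, because $f$ is a bijection on each block. Each $a$ has $O(\sigma)$ possible partners $b$, and each pair contributes measure $O(1)$. The expected measure is therefore at most $C\min\{Y,1+Y/K^2\}$. This is at most $CF$, since $F\ge\max\{\min\{Y,1\}/\sigma,\ Y/K^2\}$.

So \eqref{eq:claim} holds with $C$ in place of $1+\nu$, the expectation now including $\zeta$. Fixing $\theta$ and $\zeta$ by Markov's inequality, we achieve $\R(r)$ with a loss of $O(k_0+1)+C$. This is at most $O(\omega/\log Q)+C$, as required.

\section{Proof of \eqref{eq:ratub}}\label{app:rat}
We first extend \eqref{eq:sd}. It holds for $\mathbb Q^n$-valued variables, since some linear map $\mathbb Q^n\to\mathbb Q$ is injective on all four finite ranges. It also holds with every entropy conditioned on a finitely valued $W$. To see this, concatenate $\fl{l\Pr(W=w)}$ independent samples from the law of $(A,B)$ given $W=w$, for each $w$. Apply the vector inequality, divide by $l$, and let $l\to\infty$.

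Now use the notation of Appendix~\ref{app:outer} for the channel \eqref{eq:fam}, with constants depending on $\rho$. By \eqref{eq:five},
\[
R_1+R_2\lesssim(\Gamma_1-\Lambda_1)+(\Gamma_2-\Lambda_2).
\]
Since $\Lambda_2\ge\I(S_2)$, the second bracket is at most $\I(V_2|S_2)+R_0\lesssim3s/2$. For the first, put
\[
\beta=\I(M|S_1,X_2),\qquad J=\I(M|S_1)-\beta,\qquad E=\I(V_1|M,S_1).
\]
Then $\Gamma_1-\Lambda_1\le J+E$ and $E\lesssim s$.

Let $A=\fl{4^sX_1}$, $B=\fl{2^sX_2}$ and $P=A+\rho B$. The vector $P$ lies on a grid depending only on $\rho$, and it locates $U$ to level $0$. So $\I(M|P)=O(1)$, and
\[
\I(P|M,S_1)=\I(P|S_1)+\I(M|P,S_1)-(J+\beta)\lesssim s-J-\beta .
\]
Next,
\[
\I(M|B,S_1)-\beta=\tfrac1nI(X_2;M|B,S_1)\le\I(M|B,X_1)=O(1),
\]
and therefore
\[
\I(B|M,S_1)=\I(B|S_1)+\I(M|B,S_1)-(J+\beta)\lesssim s-J .
\]
Finally, by independence of the inputs,
\[
\I(A|M,S_1)\le\I(A|S_1,X_2)\le\beta+\I(A|M,S_1,X_2)\le\beta+\I(P|M,S_1)\lesssim s-J .
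\]
The vector $V_1$ differs from $A+B$ by at most one in each component. Since $\beta\ge0$, the conditional form of \eqref{eq:sd} with $W=(M,S_1)$ gives $E\lesssim\SD_\rho\cdot(s-J)$. As $\SD_\rho\ge1$,
\[
J+E\lesssim s+\Bigl(1-\frac1{\SD_\rho}\Bigr)E\lesssim\Bigl(2-\frac1{\SD_\rho}\Bigr)s .
\]
Adding $3s/2$ proves \eqref{eq:ratub}.

\end{document}
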